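\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\renewcommand{\l}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vark}{\varkappa}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\begin{document}

\title[Extreme eigenvalues for arbitrary maxima]
{Extreme eigenvalues of an integral operator: arbitrary maxima and sharp remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $B_\a=Va(\a D)V$ in $L^2(\R^d)$, where $a$ and $V$ are real and vanish at infinity. A.~V.~Sobolev found the asymptotics as $\a\to0$ of its $n$-th largest eigenvalue $\l_\a^{(n)}$, for fixed $n$, when each of $a$, $V$ has a single power-like maximum. We remove the restrictions on the maxima and on $n$. Let $a$, $V$ be any continuous functions such that $A_0=\max a>0$ and $V_0=\max|V|>0$, and at least one of these maxima is attained on a null set. Then
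\[
A_0V_0^2-\l_\a^{(n)}=(1+o(1))\,\mu_\a^{(n)},\qquad n\a^d\to0,
\]
where $\mu_\a^{(n)}$ are the eigenvalues of $V_0^2\Psi(\a D)+2A_0V_0\Phi(x)$, and $\Psi$, $\Phi$ need only be asymptotic to $A_0-a$, $V_0-|V|$ near the maxima. The range of $n$ is optimal. Continuity can be relaxed, but counterexamples show that neither it nor the null set condition can be omitted. For finitely many power-like maxima of arbitrary orders we prove that the maxima decouple, with a remainder estimate valid for all $n$ and $\a$. In Sobolev's setting this estimate is sharp for every $n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $a=a(\xi)$ and $V=V(x)$ be bounded real Borel functions on $\R^d$, $d\ge1$, which vanish at infinity. For $\a>0$ put
\[
(\CF_\a u)(\xi)=(2\pi\a)^{-d/2}\int e^{-ix\cdot\xi/\a}u(x)\,dx,\qquad a(\a D)=\CF_\a^*a\CF_\a .
\]
Our subject is the compact self-adjoint operator
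\[
B_\a=Va(\a D)V
\]
in $L^2(\R^d)$. Let $\l_\a^{(1)}\ge\l_\a^{(2)}\ge\dots$ be its positive eigenvalues, repeated according to multiplicity and followed by zeros if there are only finitely many. We always assume that $A_0=\sup a$ and $V_0=\sup|V|$ are positive. The problem is to find how $\l_\a^{(n)}$ approaches $A_0V_0^2$ as $\a\to0$.

The answer is known for several types of maxima. For indicators of two intervals, the case of D.~Slepian and H.~O.~Pollak \cite{SP}, the convergence is exponential, and its asymptotics is due to W.~H.~J.~Fuchs \cite{Fu}. H.~Widom \cite{W61,W63} treated an indicator $V$ and a symbol $a$ with one power-like maximum. An analogue for Toeplitz matrices with several quadratic maxima was obtained recently by C.~R.~Rojas \cite{Ro}.

The result closest to ours is that of A.~V.~Sobolev \cite{So}; see also \cite{MS}. Suppose that $a$ and $V$ have their only maxima at the origin, that $\inf V>-V_0$, and that near the origin
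\begin{equation}\label{hom:eq}
a(\xi)=A_0-\Psi_\g(\xi)+o(|\xi|^\g),\qquad V(x)=V_0-\Phi_\b(x)+o(|x|^\b).
\end{equation}
Here $\Psi_\g$, $\Phi_\b$ are homogeneous of degrees $\g,\b>0$, and smooth and positive on $\R^d\setminus\{0\}$. Theorem 1.2 of \cite{So} states that for each fixed $n$
\begin{equation}\label{Sob:eq}
\l_\a^{(n)}=A_0V_0^2-\a^\s\mu^{(n)}+o(\a^\s),\qquad \s^{-1}=\b^{-1}+\g^{-1},
\end{equation}
where $\mu^{(n)}$ are the eigenvalues of $V_0^2\Psi_\g(D)+2A_0V_0\Phi_\b(x)$. The case of several maximum points is raised in \cite{So}, with the expectation that the points decouple.

We show that \eqref{Sob:eq} is a special case of a formula which needs neither homogeneity nor any structure of the sets of maxima, and which holds for all eigenvalues that tend to $A_0V_0^2$.

Denote by $Z(r)$ the open $r$-neighbourhood of a set $Z$, and by $|Z|$ the Lebesgue measure of $Z$. Let $Z\subset\R^d$ be compact and non-empty. We call a polynomially bounded Borel function $f\ge0$ a \emph{well with bottom $Z$} if
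\[
\lim_{r\to0}\ \sup_{Z(r)}f=0,\qquad\text{and}\qquad \inf_{Z(r)^c}f>0\ \text{ for every } r>0 .
\]
For two wells with the same bottom we write $f\sim f'$ if $f(z)/f'(z)\to1$ as $\dist(z,Z)\to0$, $z\notin Z$. A well $f$ is \emph{regular} if $f_0\le f\le Cf_0$ in a neighbourhood of $Z$, for some continuous $f_0$. Here and below $C,c$ are positive constants that may change from line to line.

\begin{cond}\label{main:cond}
\begin{enumerate}
\item The functions $A_0-a$ and $V_0-|V|$ are wells. Their bottoms are denoted by $Y$ and $X$ respectively.
\item At least one of these two wells is regular.
\end{enumerate}
\end{cond}

This condition holds for all continuous $a$ and $V$. It also holds in the setting of \cite{So}, where uniqueness of the maxima is used in the sense of (1).

Take any wells $\Psi\sim A_0-a$ and $\Phi\sim V_0-|V|$, and define the model operator as the form sum
\begin{equation}\label{T:eq}
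T_\a=V_0^2\Psi(\a D)+2A_0V_0\Phi(x).
\end{equation}
For an operator $H\ge0$ with quadratic form $H[u]$ put
\[
E_n(H)=\inf_{\dim\mathcal L=n}\ \max_{u\in\mathcal L,\ \|u\|=1}H[u].
\]
This is the $n$-th lowest eigenvalue of $H$ whenever it lies below the essential spectrum. Let $\mu_\a^{(n)}=E_n(T_\a)$.

\begin{thm}\label{main:thm}
Let Condition \ref{main:cond} hold.
\begin{enumerate}
\item For every $\e>0$ there is a $\delta>0$ such that
\[
\bigl|A_0V_0^2-\l_\a^{(n)}-\mu_\a^{(n)}\bigr|\le\e\mu_\a^{(n)}
\]
for all $n\ge1$ and $\a>0$ satisfying $e^{-\delta/\a}\le\mu_\a^{(n)}\le\delta$.
\item If $|X|=0$ or $|Y|=0$, then
\begin{equation}\label{main:eq}
\lim_{n\a^d\to0}\frac{A_0V_0^2-\l_\a^{(n)}}{\mu_\a^{(n)}}=1 .
\end{equation}
In this case $\l_\a^{(n)}\to A_0V_0^2$ along a sequence of pairs $(n,\a)$ if and only if $n\a^d\to0$.
\end{enumerate}
\end{thm}

Under \eqref{hom:eq} we can take $\Psi=\Psi_\g$ and $\Phi=\Phi_\b$, so that $\mu_\a^{(n)}=\a^\s\mu^{(n)}$. Thus \eqref{main:eq} extends \eqref{Sob:eq} to all $n=o(\a^{-d})$. It also allows $\Psi_\g$, $\Phi_\b$ to be merely Borel functions, comparable to $|\xi|^\g$, $|x|^\b$. As another example, let $Y=\{0\}$ and $a(\xi)=A_0-|\xi|^2+o(|\xi|^2)$. Then for every continuous $V$ the top of the spectrum of $B_\a$ is described by the Schr\"odinger operator $-V_0^2\a^2\Delta+2A_0V_0(V_0-|V|)$. The maximum of $|V|$ may be infinitely flat, or be attained on a surface or a Cantor set.

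For power-like maxima we obtain an explicit model and a remainder estimate. Let $\omega$ be a concave non-decreasing function on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$ and $\omega\not\equiv0$.

\begin{cond}\label{power:cond}
Condition \ref{main:cond}(1) holds with finite sets $X=\{x_j\}$, $Y=\{\xi_k\}$, and
\begin{align*}
a(\xi_k+\xi)&=A_0-\Psi_k(\xi)+O\bigl(|\xi|^{\g_k}\omega(|\xi|^{\g_k})\bigr),\quad \xi\to0,\\
|V(x_j+x)|&=V_0-\Phi_j(x)+O\bigl(|x|^{\b_j}\omega(|x|^{\b_j})\bigr),\quad x\to0 .
\end{align*}
The functions $\Psi_k$, $\Phi_j$ are homogeneous of degrees $\g_k,\b_j>0$, and are smooth and positive on $\R^d\setminus\{0\}$.
\end{cond}

Any remainders $o(|\xi|^{\g_k})$, $o(|x|^{\b_j})$ have this form for a suitable $\omega$. Put
\[
T_{jk}=V_0^2\Psi_k(D)+2A_0V_0\Phi_j(x),\qquad \s_{jk}^{-1}=\b_j^{-1}+\g_k^{-1},
\]
and let $\nu_\a^{(1)}\le\nu_\a^{(2)}\le\dots$ be the eigenvalues of $\bigoplus_{j,k}\a^{\s_{jk}}T_{jk}$. Let
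\[
\vark=\min_{j,k}\s_{jk}\cdot\min_{j,k}\Bigl\{1,\ \frac{d+\g_k}{\b_j},\ \frac{d+\b_j}{\g_k}\Bigr\}.
\]

\begin{thm}\label{power:thm}
Let Condition \ref{power:cond} hold. Then for all $n\ge1$ and $\a>0$
\begin{equation}\label{power:eq}
\bigl|A_0V_0^2-\l_\a^{(n)}-\nu_\a^{(n)}\bigr|\le C\nu_\a^{(n)}\bigl(\omega(\nu_\a^{(n)})+\a^\vark\bigr),
\end{equation}
with $C$ independent of $n$ and $\a$. If $X$ and $Y$ are single points, the term $\a^\vark$ can be omitted.
\end{thm}

This proves the decoupling expected in \cite{So}. For fixed $n$ only the pairs $(j,k)$ with the largest exponent $\s_{jk}=\s$ matter, and \eqref{Sob:eq} holds with the eigenvalues of the direct sum of the corresponding $T_{jk}$. In the setting of \cite{So}, if the remainders in \eqref{hom:eq} are $O(|\xi|^{\g(1+\rho)})$ and $O(|x|^{\b(1+\rho)})$ with $0<\rho\le1$, then uniformly in $n$ and $\a$
\[
\l_\a^{(n)}=A_0V_0^2-\a^\s\mu^{(n)}+O\bigl((\a^\s\mu^{(n)})^{1+\rho}\bigr).
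\]

The last theorem shows that both terms in \eqref{power:eq} are needed, and that \eqref{main:eq} fails if either the null set condition or regularity is omitted.

\begin{thm}\label{sharp:thm}
In each of the following examples $A_0=V_0=1$.
\begin{enumerate}
\item For any $\Psi_1$, $\Phi_1$, $\omega$ there are continuous $a,V$ satisfying Condition \ref{power:cond} with $X=Y=\{0\}$, such that the left-hand side of \eqref{power:eq} is at least $\nu_\a^{(n)}\omega(\nu_\a^{(n)})$ whenever $\nu_\a^{(n)}\le c$.
\item Let $0<\g<2$ and $\b>d+\g$. There are continuous $a,V$ satisfying Condition \ref{power:cond} with $\omega(t)=t$, one maximum of $a$ of order $\g$ and two maxima of $V$ of order $\b$, such that for $n=1$ and small $\a$ the left-hand side of \eqref{power:eq} is at least $c\nu_\a^{(1)}\a^\vark$. Here $\vark=\s(d+\g)/\b<\s$.
\item For $d=1$ there are continuous $a,V$ with $X=Y=[-1,1]$, and a model \eqref{T:eq}, such that $1-\l_\a^{(1)}>2\mu_\a^{(1)}$ for all small $\a$.
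\item For $d=1$ there are $a,V$ satisfying Condition \ref{main:cond}(1) with $X=Y=\{0\}$, and a model \eqref{T:eq}, such that $1-\l_\a^{(1)}>2\mu_\a^{(1)}$ along a sequence $\a\to0$.
\end{enumerate}
\end{thm}

We add some remarks. By (1) and Lemma \ref{null:lem} below, the ratio in \eqref{main:eq} need not tend to $1$ if $n\a^d$ tends to a positive limit, however small. So the range of $n$ is optimal. We do not claim that $\vark$ is optimal when the maxima have different orders. Nor do we find the asymptotics of the eigenvalues that are exponentially close to $A_0V_0^2$; by (3) it depends on the values of $a$, $V$ away from the maxima. Widom's case is not covered, since $1-V$ is not a well if $V$ is an indicator.

For Schr\"odinger operators, locality of the low eigenvalues and decoupling of wells are classical \cite{Si,HS}. In our problem neither term of $T_\a$ need be a differential operator. The proof in \cite{So} uses scaling and compactness for a fixed $n$, and these tools are not available here. We prove Theorem \ref{main:thm} by a cut-off in both $x$ and $\xi$ which hardly increases the energy. It is an average of nested cut-offs, in the spirit of De Giorgi's slicing argument, with the Gaussian smoothing familiar from analytic microlocal analysis. Theorem \ref{power:thm} is proved by comparing resolvents.

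\section{Preliminary estimates. Reduction to a sum of two operators}

Dividing $a$ by $A_0$ and $V$ by $V_0$, we assume from now on that $A_0=V_0=1$. Put
\[
e_n=1-\l_\a^{(n)}=E_n(I-B_\a)\in[0,1].
\]
For functions $f,g\ge0$ we write
\[
F=f(\a D),\quad G=g(x),\quad H=H(f,g)=F+G,\quad E_n(f,g)=E_n(H).
\]
Thus $T_\a=H(\Psi,2\Phi)$. Conjugation by $\CF_\a$ turns $H(f,g)$ into $H(g(-\,\cdot),f)$, so the two variables play symmetric roles. We use the notation $\langle x\rangle=(1+|x|^2)^{1/2}$.

The first lemma requires only $a\le1$ and $|V|\le1$.

\begin{lem}\label{red:lem}
Let
\begin{equation}\label{fg:eq}
f=1-a,\quad g=1-V^2,\quad f_+=f+f^2,\quad g_+=g+\|f\|_\infty\, g^2,
\end{equation}
and let $E=E_n(f,g)$, $E_+=E_n(f_+,g_+)$. Then $e_n\ge E/(1+E)$. If $E_+<1$, then also $e_n\le E_+/(1-E_+)$.
\end{lem}

\begin{proof}
As in \cite{So}, we start from the identity $(I-B_\a)[u]=G[u]+F[Vu]$. For the lower bound we may assume that $e_n<1$. On the span of the first $n$ eigenfunctions of $B_\a$ we have
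\[
H[Vu]\le(I-B_\a)[u]\le e_n\|u\|^2,\qquad \|Vu\|^2=\|u\|^2-G[u]\ge(1-e_n)\|u\|^2 .
\]
Hence $E\le e_n/(1-e_n)$, as required. Next, let $H_+=H(f_+,g_+)$. Since $2|(Fu,Gu)|\le\|Fu\|^2+\|Gu\|^2$, for every $u$
\[
(I-B_\a)[Vu]=G[u]-\|Gu\|^2+F[u-Gu]\le H_+[u].
\]
Also $\|Vu\|^2\ge\|u\|^2-H_+[u]$. The upper bound follows from the definition of $E_n$.
\end{proof}

The next lemma bounds a commutator by the part of $u$ lying away from $X$, up to an exponentially small error. For $r>0$ let $\kappa_{\a,r}$ be the probability density proportional to $e^{-|\xi|^2/(2\a)}\one_{\{|\xi|<r\}}$.

\begin{lem}\label{comm:lem}
Let $\chi,\zeta\in C_0^\infty(\R^d)$, $\chi=1$ on $X(2r)$, and let $\eta=\zeta*\kappa_{\a,r}$. Then for every $M\ge0$ and $0<\a\le1$
\[
\bigl\|\langle\a D\rangle^M[\chi,\eta(\a D)]u\bigr\|\le C\a\bigl(\|u\|_{L^2(X(r)^c)}+e^{-r^2/(4\a)}\|u\|\bigr),
\]
with $C$ independent of $u$ and $\a$.
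\end{lem}

\begin{proof}
The kernel of $\eta(\a D)$ is $\a^{-d}k((x-y)/\a)$, where $k=k_0m$, the function $k_0$ is a fixed Schwartz function, and $m(z)=\int e^{iz\cdot\xi}\kappa_{\a,r}(\xi)\,d\xi$. The function $m$ and its derivatives are bounded uniformly in $\a$. For $|z|\ge r/\a$ they are $O(e^{-r^2/(4\a)})$, because $m$ differs from a bounded multiple of $e^{-\a|z|^2/2}$ by a Gaussian integral over $|\xi|\ge r$.

For a multi-index $\tau$ the operator $(\a D)^\tau[\chi,\eta(\a D)]$ has the kernel
\[
(\a D_x)^\tau\bigl\{(\chi(x)-\chi(y))\,\a^{-d}k((x-y)/\a)\bigr\},
\]
which is bounded by $C\a^{1-d}\langle(x-y)/\a\rangle^{-d-1}$. If $y\in X(r)$, the kernel vanishes for $|x-y|<r$, so the bound holds with the extra factor $e^{-r^2/(4\a)}$. It remains to apply Young's inequality.
\end{proof}

We need the quantitative Logvinenko--Sereda theorem.

\begin{prop}[O.~Kovrijkine \cite{Ko}]\label{LS:prop}
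Suppose that $\Omega\subset\R^d$ contains at least half of the measure of every cube with edges of length $\ell$ parallel to the axes. If $v\in L^2(\R^d)$ and $\CF_1v$ is supported in $[-b,b]^d$, then $\|v\|\le e^{C(1+\ell b)}\|v\|_{L^2(\Omega)}$, where $C=C(d)$.
\end{prop}

\begin{lem}\label{null:lem}
Let $f,g$ be wells with bottoms $Y,X$, and let $|X|=0$ or $|Y|=0$. Then:
\begin{enumerate}
\item for each $\delta>0$ we have $E_1(f,g)\ge e^{-\delta/\a}$ for all small $\a$;
\item $E_n(f,g)\to0$ if and only if $n\a^d\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we may assume that $|X|=0$. Let $P=\one_{X(r)}$ and $Q=\one_{Y(1)}(\a D)$. Then
\begin{equation}\label{PQ:eq}
\|u-Pu\|+\|u-Qu\|\le C_rH[u]^{1/2}.
\end{equation}
Define $\ell$ by $\ell^d=2|X(r)|$, so that $\ell\to0$ as $r\to0$. By Proposition \ref{LS:prop},
$\|Qu\|\le e^{C(1+\ell/\a)}\|(I-P)Qu\|$, with $C$ independent of $r$. By \eqref{PQ:eq},
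$\|u\|\le2C_re^{C(1+\ell/\a)}H[u]^{1/2}$. Taking $r$ small we get (1).

If $E_n(f,g)<(2C_r)^{-2}$, then \eqref{PQ:eq} gives $\|PQu\|\ge\|u\|/2$ on a subspace of dimension $n$. Computing the Hilbert--Schmidt norm of $PQ$ we find $n/4\le(2\pi\a)^{-d}|X(r)||Y(1)|$. As $r$ is arbitrary, $E_n(f,g)\to0$ implies $n\a^d\to0$.

Conversely, let $\e>0$ and $\xi_0\in Y$. We have $f(\xi)\le\e+C_\e|\xi-\xi_0|^{2M}$ for some integer $M\ge1$, and $g\le\e$ on some ball. Fix a non-zero $\varphi\in C_0^\infty$. The ball contains the disjoint supports of $n$ functions $e^{i\xi_0\cdot x/\a}\varphi((x-y_i)/l)$ with $l=c_\e n^{-1/d}$. Since $|\a D-\xi_0|^{2M}$ is a differential operator, their span gives $E_n(f,g)\le2\e+C_\e(n\a^d)^{2M/d}$.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}

The main step is to show that the small eigenvalues of $H(f,g)$ depend, to leading order, only on the behaviour of the wells near their bottoms.

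\begin{lem}\label{loc:lem}
Let $f\sim f'$ be wells with bottom $Y$, and let $g\sim g'$ be wells with bottom $X$. Suppose that $f$ or $g$ is regular. Then for every $\e>0$ there is a $\delta>0$ such that
\[
E_n(f',g')\le(1+\e)E_n(f,g)+e^{-\delta/\a}
\]
whenever $\a\le\delta$ and $E_n(f,g)\le\delta$.
\end{lem}

\begin{proof}
By symmetry we may assume that $f_0\le f\le C_0f_0$ near $Y$, with $f_0$ continuous. Fix a large integer $N$ and put $\theta=N^{-1/2}$. In this proof $C$ depends only on $C_0$, whereas $C_N$ may depend on everything except $\a$, $n$ and $u$.

\emph{The cut-offs.} Choose $r_0,s_0>0$ so that $g'\le(1+\theta)g$ on $X(r_0)$, while $f'\le(1+\theta)f$ and $f_0\le f\le C_0f_0$ on $Y(s_0)$. Put $s_1=s_0/10$. By the definition of a well we can choose successively $r_1,s_2,r_2,\dots,r_N,s_{N+1}$, with $0<r_k\le r_0/2$ and $0<s_{k+1}\le s_k/10$, so that
\begin{equation}\label{nest:eq}
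\sup_{X(2r_k)}g\le\theta^2\inf_{Y(s_k)^c}f,\qquad
\sup_{Y(s_{k+1})}f\le\theta^2\inf_{X(r_k)^c}g,\qquad 1\le k\le N.
\end{equation}
Let $\chi_k\in C_0^\infty$ satisfy $\one_{X(r_k)}\le\chi_k\le\one_{X(2r_k)}$. Put
\[
\Omega_k=Y(2s_k)\setminus Y(s_{k+1}),\qquad \Omega_k'=Y(3s_k)\setminus Y(s_{k+1}/2).
\]
No point belongs to more than two of the sets $\Omega_k'$. The function $f_0$ is uniformly continuous and separated from zero on $\Omega_k'$. Hence for a sufficiently small $r<\min r_k/2$ there are functions $\eta_k$, $p_k$, each of them the convolution of a fixed $C_0^\infty$-function with $\kappa_{\a,r}$, such that for all $\a$
\[
\one_{Y(s_k)}\le\eta_k\le\one_{Y(2s_k)},\qquad
f_0^{1/2}\one_{\Omega_k}\le p_k\le3f_0^{1/2}\one_{\Omega_k'} .
\]
Below $\eta_k$, $p_k$ stand for the operators $\eta_k(\a D)$, $p_k(\a D)$. Define
\[
J=\frac1N\sum_{k=1}^N\chi_k\eta_k .
\]
This operator maps $L^2$ into $C_0^\infty$. For $u$ in the form domain of $H=H(f,g)$,
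\begin{equation}\label{Jnorm:eq}
\|u-Ju\|\le\max_k\bigl(\|(1-\chi_k)u\|+\|(1-\eta_k)u\|\bigr)\le C_NH[u]^{1/2}.
\end{equation}

\emph{The energy of $Ju$.} Write $H'=H(f',g')=F'+G'$. The first inequality in \eqref{nest:eq} gives
\begin{align}
G'[\chi_k\eta_ku]^{1/2}&\le(1+\theta)\bigl(\|G^{1/2}\chi_ku\|+\|G^{1/2}\chi_k(1-\eta_k)u\|\bigr)\notag\\
&\le(1+\theta)\bigl(G[u]^{1/2}+\theta F[u]^{1/2}\bigr).\label{JG:eq}
\end{align}
To estimate $F'$ we commute the cut-offs. Put
\[
\rho(u)=C_N\a\bigl(H[u]^{1/2}+e^{-r^2/(4\a)}\|u\|\bigr).
\]
Since $f'$ is polynomially bounded, Lemma \ref{comm:lem} yields
\begin{equation}\label{swap:eq}
F'[\chi_k\eta_ku]^{1/2}\le(1+\theta)F[\eta_k\chi_ku]^{1/2}+\rho(u),\qquad
\|p_k\chi_ku\|\le\|p_ku\|+\rho(u).
\end{equation}
With $Q_k=\one_{Y(s_{k+1})}(\a D)$ we have
\[
\eta_k\chi_ku=Q_ku-Q_k(1-\chi_k)u+(\eta_k-Q_k)\chi_ku .
\]
The symbol of $\eta_k-Q_k$ lies between $0$ and $\one_{\Omega_k}$. So the second inequality in \eqref{nest:eq} gives
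\begin{equation}\label{JF:eq}
F[\eta_k\chi_ku]^{1/2}\le F[u]^{1/2}+\theta G[u]^{1/2}+C_0^{1/2}\|p_k\chi_ku\|.
\end{equation}
The norms $\|p_ku\|$ are small on average. Indeed, $\sum_k\|p_ku\|^2\le18F[u]$, and therefore
\[
\frac1N\sum_{k=1}^N\|p_ku\|\le5\theta F[u]^{1/2}.
\]
Averaging \eqref{JG:eq}--\eqref{JF:eq} over $k$ and using the triangle inequality, we obtain
\[
H'[Ju]^{1/2}\le(1+C\theta)H[u]^{1/2}+C\rho(u).
\]

Let $E=E_n(f,g)$. The last bound and \eqref{Jnorm:eq} imply that
\[
E_n(f',g')^{1/2}\le\frac{(1+C\theta+C_N\a)E^{1/2}+C_N\a\, e^{-r^2/(4\a)}}{1-C_NE^{1/2}},
\]
provided that the denominator is positive. The lemma follows if we first take $N$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
The functions \eqref{fg:eq} are wells, with $f\sim f_+\sim\Psi$ and $g\sim g_+\sim2\Phi$. Regularity is preserved by the relation $\sim$. Let $0<\e<1/2$. Let $\delta_0$ be a number provided by Lemma \ref{loc:lem} both for the passage from $(\Psi,2\Phi)$ to $(f_+,g_+)$ and for the passage from $(f,g)$ to $(\Psi,2\Phi)$. Put $\delta=\min\{\e,\delta_0\}/3$.

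Suppose that $\mu=\mu_\a^{(n)}$ satisfies $e^{-\delta/\a}\le\mu\le\delta$. Then $\a\le\delta$ and $e^{-\delta_0/\a}\le\mu^2\le\e\mu$. In the notation of Lemma \ref{red:lem}, the first passage gives
\[
E\le E_+\le(1+2\e)\mu\le\delta_0 .
\]
The second one now gives $\mu\le(1+\e)E+\e\mu$. By Lemma \ref{red:lem}, $|e_n-\mu|\le C\e\mu$ with an absolute constant $C$. This proves (1).

Let $|X|=0$ or $|Y|=0$. By Lemma \ref{null:lem}, for any $\delta>0$ we have $e^{-\delta/\a}\le\mu_\a^{(n)}\le\delta$ as soon as $n\a^d$ is small enough. This proves \eqref{main:eq} and shows that $e_n\to0$ as $n\a^d\to0$. Conversely, if $e_n\to0$, then $E_n(f,g)\to0$ by Lemma \ref{red:lem}, and hence $n\a^d\to0$.
\end{proof}

\section{Proof of Theorem \ref{power:thm}}

In the next two lemmas $\Psi$ and $\Phi$ are homogeneous of degrees $\g,\b>0$, and smooth and positive away from the origin. Fix a smooth function $p\ge0$ equal to $\Psi$ for $|\xi|\ge1$. It belongs to the standard symbol class $S^\g=S^\g_{1,0}$. Away from the origin the convolution kernels of $p(D)$ and $\Psi(D)$ are smooth. The first decays rapidly with all its derivatives, and the second is homogeneous of degree $-d-\g$.

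\begin{lem}\label{sep:lem}
Let $T=\Psi(D)+\Phi(x)$. For all $u$ in the domain of $T$,
\[
\|u\|+\|\Psi(D)u\|+\|\Phi u\|\le C\|Tu\|.
\]
\end{lem}

\begin{proof}
The operator $T$ has compact resolvent and trivial kernel, so $\|u\|\le C\|Tu\|$. For $R\ge1$ consider the bounded weight $m(x)=\langle x\rangle^{\b/2}\langle x/R\rangle^{-\b/2}$. Uniformly in $R$,
\[
|\partial^\tau m^{\pm1}|\le C_\tau m^{\pm1},\qquad m(x)/m(y)\le C\langle x-y\rangle^\b .
\]
The kernel of $K=mp(D)m^{-1}-p(D)$ is that of $p(D)$ multiplied by $m(x)/m(y)-1$. Split it smoothly into parts supported in $|x-y|\ge1$ and $|x-y|\le2$. The first part defines a bounded operator. The second has an amplitude of order $\g$ which vanishes on the diagonal, so it defines an operator of order $\g-1$. Both statements are uniform in $R$. Hence $|K[v]|\le p(D)[v]+C\|v\|^2$ for $v\in H^{\g/2}$.

Take $v=mu$. Since $\Psi-p$ is bounded, we get $\re\Psi(D)[u,m^2u]\ge-C\|u\|\|m^2u\|$. The function $m^2u$ lies in the form domain of $T$, and so
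\[
c\|m^2u\|^2\le\int(1+\Phi)m^2|u|^2dx\le\bigl(\|Tu\|+C\|u\|\bigr)\|m^2u\|.
\]
Letting $R\to\infty$ we find $\|\Phi u\|\le C\|Tu\|$. Finally, $\Psi(D)u=Tu-\Phi u$.
\end{proof}

The interaction of different maxima is controlled by a pointwise bound. Put
\[
\|v\|_*=\int\langle x\rangle^{-d-\g}|v(x)|\,dx.
\]

\begin{lem}\label{tail:lem}
Let $\CO$ be a ball and $2\CO$ its concentric double, and let $s>\g+d/2$ be an integer. Let $\phi\ge c>0$ be smooth and bounded on $\R^d$ with all its derivatives. Suppose that $0<\a\le1$, $v\in H^\g(\R^d)$, and $\a^\g\Psi(D)v+\phi v=w$ in $2\CO$. Then
\[
\sup_\CO|v|\le C\bigl(\a^\g\|v\|_*+\|w\|_{C^s(2\CO)}\bigr).
\]
The constant does not depend on $\a$, and depends on $\phi$ only through the stated bounds.
\end{lem}

\begin{proof}
The symbols $q=\a^\g p(\xi)+\phi(x)$ form a bounded set in $S^\g$, and uniformly in $\a$
\[
q\ge c,\qquad|\partial_x^{\tau}\partial_\xi^{\tau'}q|\le C_{\tau\tau'}\,q\,\langle\xi\rangle^{-|\tau'|}.
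\]
The usual parametrix construction for hypoelliptic symbols (see \cite[\S5]{Sh}) uses only these bounds. It gives operators $L$, $K$, with symbols bounded in $S^0$ and $S^{-\infty}$ respectively, such that $I=Lq(x,D)+K$. Let $\zeta\in C_0^\infty(2\CO)$ equal $1$ near the closure of $\frac32\CO$. Then
\[
v=L\zeta\bigl(w-\a^\g(\Psi-p)(D)v\bigr)+\bigl(L(1-\zeta)q(x,D)+K\bigr)v .
\]
The operator $(\Psi-p)(D)$ is the convolution with a smooth function which is $O(\langle x\rangle^{-d-\g})$ together with all its derivatives. For $x\in\frac32\CO$ the kernel of the last operator is smooth, and its derivatives decay rapidly in $y$, uniformly in $\a$. Thus
\[
\|v\|_{H^s(\frac32\CO)}\le C\bigl(\|v\|_*+\|w\|_{C^s(2\CO)}\bigr).
\]
By the Sobolev embedding and the decay of the kernel of $\Psi(D)$, the same bound holds for $\sup_\CO|\Psi(D)v|$. It remains to write $v=\phi^{-1}(w-\a^\g\Psi(D)v)$.
\end{proof}

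\begin{proof}[Proof of Theorem \ref{power:thm}]
Write $\nu=\nu_\a^{(n)}$ and $\e=\omega(\nu)+\a^\vark$, omitting $\a^\vark$ if $X$ and $Y$ are single points. Since $0\le e_n\le1$, the estimate is trivial for $\nu\ge c$. So we assume that $\nu$ is small. Then $\a$ and $\e$ are small as well. By the concavity of $\omega$,
\begin{equation}\label{om:eq}
\nu\le C\e,\qquad \omega(t)\le\frac\e\nu(t+\nu),\quad t\ge0 .
\end{equation}
Put $\psi_k(\xi)=\Psi_k(\xi-\xi_k)$ and $\phi_j(x)=2\Phi_j(x-x_j)$. In this proof $(f,g)$ denotes either of the two pairs in \eqref{fg:eq}. In both cases $f$, $g$ are bounded wells, and
\begin{equation}\label{near:eq}
|f-\psi_k|\le C\psi_k\omega(\psi_k)\ \text{ near }\xi_k,\qquad
|g-\phi_j|\le C\phi_j\omega(\phi_j)\ \text{ near }x_j .
\end{equation}
In particular, $f\le C\psi_k$ and $g\le C\phi_j$ on $\R^d$, for all $j,k$. By Lemma \ref{red:lem} it suffices to prove that
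\begin{equation}\label{goal:eq}
|E_n(f,g)-\nu|\le C\e\nu .
\end{equation}

The operator $H(\psi_k,\phi_j)$ is unitarily equivalent to $\a^{\s_{jk}}T_{jk}$. Let
\[
R_{jk}=\bigl(H(\psi_k,\phi_j)+\nu\bigr)^{-1},\qquad R=\bigoplus_{j,k}R_{jk},\qquad t_{jk}=\nu+\a^{\s_{jk}} .
\]
The $n$-th largest eigenvalue of $R$ is $(2\nu)^{-1}$. By Lemma \ref{sep:lem} and scaling,
\begin{equation}\label{sep:eq}
\|(\phi_j+t_{jk})R_{jk}\|+\|(\psi_k(\a D)+t_{jk})R_{jk}\|\le C .
\end{equation}

\emph{Step 1. Identification of the spaces.} Take partitions of unity $\sum\chi_j=1$ and $\sum\eta_k=1$ by smooth real functions, constant outside a compact set, such that $\chi_l=\delta_{jl}$ near $x_j$ and $\eta_m=\delta_{km}$ near $\xi_k$. Take also partitions of unity $\chi_j^0$, $\eta_k^0$ by indicator functions, with the same values near the points $x_j$, $\xi_k$. Define $U,U_0\colon L^2\to\bigoplus_{j,k} L^2$ and $S\colon\bigoplus_{j,k} L^2\to L^2$ by
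\[
Uw=\{\chi_j\eta_k(\a D)w\},\qquad U_0w=\{\chi_j^0\eta_k^0(\a D)w\},\qquad S\{v_{jk}\}=\sum v_{jk}.
\]
Then $SU=I$, and $U_0$ is an isometry.

For both partitions $|\chi_l-\delta_{jl}|\le C\phi_j$ and $|\eta_m-\delta_{km}|\le C\psi_k$. By \eqref{sep:eq}, the operators $(\chi_l\eta_m(\a D)-\delta_{jl}\delta_{km})R_{jk}$ are uniformly bounded, and the same is true with the two cut-offs in the opposite order. Therefore
\[
\|U_0SR-R\|\le C,\qquad\|R(U-U_0)\|\le C,
\]
and consequently $\|SRU-U_0^*RU_0\|\le C$. Let $\Pi=U_0U_0^*$. As $(I-\Pi)U_0=0$, we also have $\|(I-\Pi)R\|\le C$, whence $\|R-\Pi R\Pi\|\le C$. Thus the $n$-th largest eigenvalue of $U_0^*RU_0$ is $(2\nu)^{-1}+O(1)$.

We shall prove that
\begin{equation}\label{res:eq}
\|(H+\nu)^{-1}-SRU\|\le C\e/\nu .
\end{equation}
In view of \eqref{om:eq} this gives $|(E_n(f,g)+\nu)^{-1}-(2\nu)^{-1}|\le C\e/\nu$, which implies \eqref{goal:eq}.

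\emph{Step 2. Reduction of \eqref{res:eq}.} Let $\|w\|=1$, $v_{jk}=R_{jk}\chi_j\eta_k(\a D)w$, and $u=\sum v_{jk}=SRUw$. Then
\[
\rho:=w-(H+\nu)u=\sum_{j,k}(\rho_{jk}+\rho_{jk}'),\qquad
\rho_{jk}=(\phi_j-g)v_{jk},\quad\rho_{jk}'=(\psi_k-f)(\a D)v_{jk},
\]
and
\[
\bigl((H+\nu)^{-1}w-u,w\bigr)=(\rho,u)+\|(H+\nu)^{-1/2}\rho\|^2 .
\]
The norm of an operator is at most twice its numerical radius, so it is enough to bound this expression by $C\e/\nu$. By \eqref{sep:eq}, the norms of $\rho_{jk}$, $\rho_{jk}'$, $(G+\nu)u$ and $(F+\nu)u$ are uniformly bounded. Moreover, $(H+\nu)^{-1}$ does not exceed either of $(G+\nu)^{-1}$, $(F+\nu)^{-1}$. Hence it suffices to show that
\begin{equation}\label{rho:eq}
\nu\|(G+\nu)^{-1}\rho_{jk}\|\le C\e,\qquad\nu\|(F+\nu)^{-1}\rho_{jk}'\|\le C\e .
\end{equation}

\emph{Step 3. Proof of \eqref{rho:eq}.} Let $\CO_l$ be small fixed balls centred at the points $x_l$. Outside $\bigcup_{l\ne j}\CO_l$ we have
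\[
|\phi_j-g|\le C\frac\e\nu(\phi_j+\nu)\,g .
\]
On $\CO_j$ this follows from \eqref{om:eq} and \eqref{near:eq}. Outside all the balls it holds because $g\ge c$ and $\e/\nu\ge c$. By \eqref{sep:eq}, this region contributes $O(\e)$ to the first expression in \eqref{rho:eq}. If $X$ is a single point, there is no other contribution.

Let $l\ne j$. On $2\CO_l$ we have $\chi_j=0$, and $\phi_j+\nu$ is smooth and separated from zero. Lemma \ref{tail:lem}, applied to $e^{-i\xi_k\cdot x/\a}v_{jk}$, gives
\[
\sup_{\CO_l}|\rho_{jk}|\le C\sup_{\CO_l}|v_{jk}|\le C\a^{\g_k}\|v_{jk}\|_* .
\]
Put $\theta=\min\{1,d/\max_i\b_i\}$. For every $i$ and $0<t\le1$,
\[
\int\langle x\rangle^{-2d}(\phi_i+t)^{-2}dx\le Ct^{\theta-2}.
\]
It follows that $\|(g+\nu)^{-1}\|_{L^2(\CO_l)}\le C\nu^{\theta/2-1}$. With \eqref{sep:eq} and the Cauchy--Schwarz inequality it also follows that $\|v_{jk}\|_*\le Ct_{jk}^{\theta/2-1}$. Since $\g_k-\s_{jk}=\s_{jk}\g_k/\b_j$, we arrive at
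\[
\nu\|(g+\nu)^{-1}\rho_{jk}\|_{L^2(\CO_l)}\le C\a^{\g_k}t_{jk}^{\theta-1}
\le C\a^{\s_{jk}(\theta+\g_k/\b_j)}\le C\a^\vark .
\]
This proves the first bound in \eqref{rho:eq}.

The second bound is proved in the same way after conjugation by $\CF_\a$. The only difference is that $\CF_\a\chi_j\eta_k(\a D)w$ need not vanish near $\xi_m$, $m\ne k$. However, $\eta_k=0$ near $\xi_m$, and $\chi_j$ is the sum of a constant and a $C_0^\infty$-function. So this function and all its derivatives are $O(\a^M)$ near $\xi_m$, for every $M$. This remains true after multiplication by $e^{ix_j\cdot\xi/\a}$. Hence the additional term from Lemma \ref{tail:lem} contributes $O(\a^M)$.
\end{proof}

\section{Proof of Theorem \ref{sharp:thm}}

In each example we construct wells $f,g\le1$, equal to $1$ outside a compact set, and put $a=1-f$, $V=\sqrt{1-g}$. This agrees with \eqref{fg:eq}.

\begin{proof}[Proof of (1)]
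Let $\psi=\Psi_1$, $\phi=2\Phi_1$, and $h(t)=t/(1+L\omega(t))$ with a large constant $L$. Put
\[
f=\min\{1,h(\psi)+\psi^2\},\qquad g=\min\{1,h(\phi)+\phi^2\}.
\]
Condition \ref{power:cond} holds, and $f_+\le h(\psi)+5\psi^2$, $g_+\le h(\phi)+5\phi^2$. Let $\nu=\nu_\a^{(n)}$. For all $t\ge0$,
\[
h(t)\le(1-\theta)t+\frac{\theta\nu}4,\qquad\text{where }\ \theta=\frac{L\omega(\nu/4)}{1+L\omega(\nu/4)} .
\]
Using the span of the first $n$ eigenfunctions of $H(\psi,\phi)$ and Lemma \ref{sep:lem}, we get $E_n(f_+,g_+)\le\nu-\theta\nu/2+C\nu^2$, with $C$ independent of $L$. For small $\nu$ we have $\theta\ge L\omega(\nu)/8$ and $\nu\le C\omega(\nu)$. If $L$ is large enough, Lemma \ref{red:lem} gives $e_n\le\nu-\nu\omega(\nu)$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $|x_1-x_2|=4$, $\phi_j=|x-x_j|^\b$, $\psi=|\xi|^\g$, and put $f=\min\{1,\psi\}$, $g=\min\{1,\phi_1,\phi_2\}$. The normalized ground state $\varphi$ of $(-\Delta)^{\g/2}+|x|^\b$, $0<\g<2$, satisfies $\varphi(x)\ge c\langle x\rangle^{-d-\g-\b}$ by a theorem of K.~Kaleta and T.~Kulczycki \cite{KK}. The ground state of $H(\psi,\phi_j)$ is
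\[
v_j(x)=\ell^{-d/2}\varphi((x-x_j)/\ell),\qquad\ell=\a^{\s/\b},
\]
and its eigenvalue is $\nu=\nu_\a^{(1)}=c\a^\s$. Let $u=v_1+v_2$, so that $2\le\|u\|^2\le4$. By Lemma \ref{sep:lem}, $\|Fu\|+\|Gu\|\le C\nu$. We have $f\le\psi$ and $g\le\phi_j$, and $\phi_1-g\ge1$ for $|x-x_2|<1$. Therefore
\begin{align*}
(H(f_+,g_+)-\nu)[u]&\le C\nu^2-\sum_j\int(\phi_j-g)v_ju\,dx\\
&\le C\nu^2-\int_{|x-x_2|<\ell}v_1v_2\,dx\le C\nu^2-c\ell^{d+\g+\b}.
\end{align*}
Here $\ell^{d+\g+\b}=\a^{\s+\vark}$ and $\vark<\s$. By Lemma \ref{red:lem}, $e_1\le\nu-c\nu\a^\vark$ for small $\a$.
\end{proof}

In (3) and (4) we take $\Psi=f\wedge\delta$ and $2\Phi=g\wedge\delta$, where $f\wedge\delta=\min\{f,\delta\}$ and $\delta>0$ is a small constant. Since $E_1(f,g)\le2$, Lemma \ref{red:lem} gives $e_1\ge E_1(f,g)/3$. So it is enough to ensure that
\begin{equation}\label{six:eq}
E_1(f,g)>6E_1(f\wedge\delta,g\wedge\delta).
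\end{equation}

\begin{proof}[Proof of (3)]
Let $b=1/\a$, $P=\one_{[-1,1]}(x)$ and $Q=\one_{[-1,1]}(\a D)$. We recall some facts from \cite{SP,Fu}. The eigenvalues of $QPQ$ satisfy
\begin{equation}\label{Fuchs:eq}
1-\Lambda_n(b)=c_nb^{n-1/2}e^{-2b}(1+o(1)),\qquad b\to\infty,\quad n=1,2,\dots,
\end{equation}
with $c_n>0$. The first normalized eigenfunction $\psi$ is real, even and entire, and $|\CF_\a P\psi|=\Lambda_1^{1/2}|\psi|$. It solves the equation
\[
(p\psi')'+q\psi=0,\qquad p=x^2-1,\quad q=b^2x^2-z_b,
\]
where $z_b$ is the lowest eigenvalue of the form $\int_{-1}^1((1-x^2)|u'|^2+b^2x^2|u|^2)dx$. Taking $u=1$ we see that $0\le z_b\le b^2/3$. Put
\[
\vartheta=1-\Lambda_1(b)=\int_{|x|>1}\psi^2dx,\qquad m(t)=\int_1^{1+t}\psi^2dx .
\]

We claim that, uniformly in $b$,
\begin{equation}\label{hole:eq}
m(t)\le C\bigl(m(4t)-m(t/2)\bigr),\qquad0<t\le1 .
\end{equation}
The function $M=pq\psi^2+(p\psi')^2$ satisfies $M(1)=0$ and $M'=(pq)'\psi^2$. On $[1,5]$ both $q$ and $(pq)'$ are comparable to $b^2$, so $M(x)$ is comparable to $b^2m(x-1)$. With $I_t=[1+t,1+2t]$ we get $b^2t\,m(t)\le C\int_{I_t}M$. If $b^2t$ is smaller than a suitable constant, then on $I_t$
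\[
(p\psi')^2=\Bigl(\int_1^xq\psi\Bigr)^2\le Cb^2tM\le M/2 .
\]
Hence $M\le Cb^2t\psi^2$ there, and \eqref{hole:eq} follows. Otherwise we multiply the equation by $\zeta^2\psi$, where $\zeta$ is a cut-off equal to $1$ on $I_t$ and supported in $[1+t/2,1+4t]$, and integrate by parts. This gives
\[
\int_{I_t}p\psi'^2\le C(b^2+t^{-1})\bigl(m(4t)-m(t/2)\bigr).
\]
Since now $t^{-1}\le Cb^2$, and $p\le Ct$ on $I_t$, we again obtain \eqref{hole:eq}.

By the usual hole-filling argument, \eqref{hole:eq} yields $m(t/2)\le\frac C{C+1}m(4t)$, and so $m(t)\le Ct^{2s}\vartheta$ with some $s\in(0,1)$ independent of $b$. Define
\[
f(x)=g(x)=\min\{1,(|x|-1)_+^s\}.
\]
Then $\int_{|x|>1}g^{-1}\psi^2dx\le C\vartheta$. Since $\vartheta\psi=(I-P)\psi+(I-Q)P\psi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual:eq}
\vartheta|(u,\psi)|^2\le CH[u],\qquad u\in L^2 .
\end{equation}

Outside $[-1-b^{-1},1+b^{-1}]$ we have $g\ge b^{-s}$. Apply Lemma \ref{red:lem} with $a$ and $V$ replaced by the indicator of this interval. Together with \eqref{Fuchs:eq} this shows that
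\[
E_2(f,g)\ge cb^{-s}\bigl(1-\Lambda_2(b(1+b^{-1})^2)\bigr)\ge cb^{1-s}\vartheta .
\]
On the other hand, $H[\psi]\le\vartheta$. So for large $b$ the operator $H$ has a normalized ground state $u$, and $1-|(u,\psi)|^2\le Cb^{s-1}\to0$. By \eqref{dual:eq}, $E_1(f,g)\ge c\vartheta$. The test function $\psi$ gives $E_1(f\wedge\delta,g\wedge\delta)\le\delta\vartheta$, and \eqref{six:eq} follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of (4)]
We insert rapid oscillations into $f$ and $g$. They force a state of low energy to spread along a binary tree in the phase space, whose leaves are at a fixed distance from the origin. All constants in this proof are absolute.

\emph{Construction.} Let $L_k=\lceil2^{2k/3}\rceil$ and
\[
p_k(t)=\cos^{2L_k}(t/2)=\sum_{|j|\le L_k}c_{kj}e^{ijt}.
\]
Then
\begin{equation}\label{pk:eq}
0\le c_{kj}\le c_{k0},\quad\sum_jc_{kj}=1,\quad c_{k0}\ge c2^{-k/3},\quad p_k(t)(1-\cos t)^2\le C2^{-4k/3}.
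\end{equation}
We shall choose scales $1=s_0>s_1>\dots$ such that $s_{k-1}/s_k$ is an integer not smaller than $100L_{k+1}$. Put $b(0)=0$. For $z\ne0$ put $b(z)=1/(k+1)$, where $k$ is the least index with $|z|\ge s_k/4$.

Let $K$ run through the sequence $K_1=10$, $K_{i+1}=8^{K_i+1}$. Each such \emph{stage} $K$ will have its own value $\a_K$ of the parameter. For a given stage put $r=s_K/100$ and
\[
S_K=S_{K+1}=\{s_K/2\},\qquad S_{k-1}=(S_{k+1}+s_{k-1})\cup(S_{k+1}-s_{k-1}),\quad k=K,\dots,1 .
\]
These sets lie in $s_K(\Z+\frac12)$, and for $k<K$ the points of $S_k$ have modulus between $0.9s_k$ and $1.1s_k$. So the sets whose indices have the same parity are disjoint. We call $S_k(r)$, $1\le k\le K+1$, the \emph{windows} of stage $K$. Define $g$ on the windows with odd $k$, and $f$ on the windows with even $k$, by
\[
b(z)\max\{4^{-k},\,p_k(s_{k-1}z/\a_K)\}\ \text{ if }k\le K,\qquad b(z)4^{-k}\ \text{ if }k=K+1 .
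\]
Do this at every stage. At the remaining points let $f$ and $g$ equal $b$.

There is no conflict between the stages. Indeed, the windows of a stage $K'<K$ lie within $s_{K'}/100$ of $s_{K'}(\Z+\frac12)$, whereas the sets
\begin{equation}\label{shift:eq}
S_l(3r)+js_{k-1},\qquad 0\le l\le K+1,\quad 1\le k\le K,\quad|j|\le L_k,
\end{equation}
of stage $K$ lie within $s_{K'}/10$ of $s_{K'}\Z$. At every stage $S_k(r)\subset[-s_{k-1},s_{k-1}]$. Hence $f$ and $g$ are wells with bottom $\{0\}$, equal to $1$ for $|z|>1$.

Define $f_K,g_K$ in the same way, but using only the stages up to $K$, and with $b$ replaced by $\max\{b,1/(K+2)\}$. These functions do not depend on $s_{K+1},s_{K+2},\dots$. They majorize $f,g$, and each of them is at least $1/(K+2)$ outside its own windows of stage $K$. We prove that, as $\a=\a_K\to0$ with $s_0,\dots,s_K$ and the earlier stages fixed,
\begin{align}
E_1(f_K\wedge\delta,g_K\wedge\delta)&\le C(\delta^{1/8}+2^{-K})2^{-K}+o(1),\label{up:eq}\\
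E_1(f_K,g_K)&\ge c2^{-K}-o(1).\label{low:eq}
\end{align}
Let $z_k$ denote the variable $x$ if $k$ is odd, and the variable $\xi$, or the operator $\a D$, if $k$ is even. We use the coherent states
\[
\varphi_{x,\xi}(y)=(\pi\a)^{-1/4}e^{i\xi y/\a-(y-x)^2/(2\a)}.
\]

\emph{Proof of \eqref{up:eq}.} Let $u_K=\varphi_{s_K/2,\,s_K/2}$, and put
\[
u_{k-1}=-\cos(s_{k-1}z_k/\a)u_k,\qquad u=u_0+\dots+u_K .
\]
The function $u_k$ is a combination of $2^{K-k}$ coherent states with coefficients of modulus $2^{k-K}$. Their centres are the points with $z_k\in S_k$, $z_{k+1}\in S_{k+1}$. Hence $\|u_k\|^2=2^{k-K}+o(1)$ and $\|u\|\ge1-o(1)$.

Consider $u$ in the $z_k$-representation. Up to $o(1)$ in norm, it coincides on $S_k(r)$ with $u_k+u_{k-1}=(1-\cos(s_{k-1}z_k/\a))u_k$ if $1\le k\le K$, with $u_0$ if $k=0$, and with $u_K$ if $k=K+1$. Outside these sets its norm is $o(1)$. By \eqref{pk:eq},
\[
H(f_K\wedge\delta,g_K\wedge\delta)[u]\le C\sum_{k=0}^K\min\{\delta,2^{-4k/3}\}2^{k-K}+4^{-K}+o(1).
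\]
As $\min\{\delta,2^{-4k/3}\}\le\delta^{1/8}2^{-7k/6}$, this proves \eqref{up:eq}.

\emph{Proof of \eqref{low:eq}.} For $\|u\|=1$ put $W_u(x,\xi)=(2\pi\a)^{-1/2}|(u,\varphi_{x,\xi})|$. The marginals of $W_u^2$ are the convolutions of $|u|^2$ and $|\CF_\a u|^2$ with a Gaussian density of variance $\a/2$. Write $h=H(f_K,g_K)[u]^{1/2}+o(1)$, where $o(1)$ is independent of $u$ and absorbs the Gaussian tails. If $g_K\ge t$ on $A(r)$, then the $L^2$-norm of $W_u$ over $\{x\in A\}$ is at most $t^{-1/2}h$. The same holds for $f_K$ and $\xi$.

For $0\le k<l\le K+1$ of opposite parity, let $N_{kl}$ be the $L^2$-norm of $W_u$ over the set $\{z_k\in S_k(2r),\ z_l\in S_l(2r)\}$. The norm of $W_u$ outside all these sets is at most $CK^{1/2}h$. Also $N_{0l}\le h$, since $f_K=1$ on $S_0(3r)$.

Let $k\ge1$, and assume for definiteness that $k$ is odd. For $v=p_k(s_{k-1}x/\a)u$ we have
\[
c_{k0}W_u(x,\xi)\le W_v(x,\xi)+\sum_{0<|j|\le L_k}c_{kj}W_u(x,\xi+js_{k-1}).
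\]
Take the norm over $S_k(2r)\times S_l(2r)$. On $S_k(3r)$ we have $|v|^2\le(k+1)g_K|u|^2$, so $W_v$ contributes at most $Ck^{1/2}h$. For $l>k$ and $j\ne0$, the set \eqref{shift:eq} lies in $\{s_{k-1}/2\le|z|\le(L_k+1)s_{k-1}\}$, where $b\ge1/k$. Among the sets $S_i(r)$ with even $i$ it can meet only $S_{k-1}(r)$, and only if $l=k+1$ and $j=\pm1$. In all other cases $f_K\ge1/k$ on this set. In the exceptional case the two shifts of $S_{k+1}(2r)$ are the two disjoint halves of $S_{k-1}(2r)$. By \eqref{pk:eq} we conclude that
\[
N_{k,k+1}\le\sqrt2\,N_{k-1,k}+Ck^{1/2}2^{k/3}h,\qquad N_{kl}\le Ck^{1/2}2^{k/3}h\ \text{ for }l>k+1 .
\]
Iteration gives $N_{k,k+1}\le C2^{k/2}h$. Hence
\[
1=\|W_u\|^2\le C\bigl(2^K+K^32^{2K/3}\bigr)h^2\le C2^Kh^2,
\]
which is \eqref{low:eq}.

\emph{Choice of the parameters.} Given $s_0,\dots,s_K$ and the earlier stages, fix $\a_K\le1/K$ so small that the terms $o(1)$ in \eqref{up:eq} and \eqref{low:eq} are less than $4^{-K}$; they are uniform in $\delta$. Whatever the later choices are, $f,g$ differ from $f_K,g_K$ only on a set $Z$ with $|Z|\le C2^Ks_{K+1}$. Splitting $u$ by means of the projection $\one_{[-1,1]}(\a D)$, we get
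\[
\int_Z|u|^2dx\le2H(f,g)[u]+C|Z|\a^{-1}\|u\|^2,
\]
and the same bound holds for $\CF_\a u$. Thus $E_1(f_K,g_K)\le5E_1(f,g)+C|Z|/\a$. Choose $s_{K+1}$ so small that $|Z|/\a_K\le4^{-K}$, and pass to the next stage. Then for $\a=\a_K$ and large $K$
\[
E_1(f,g)\ge c2^{-K},\qquad E_1(f\wedge\delta,g\wedge\delta)\le C(\delta^{1/8}+2^{-K})2^{-K}.
\]
For a small fixed $\delta$ this gives \eqref{six:eq} along the sequence $\a_K\to0$.
\end{proof}

\end{document}
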